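# One Dimensional Description of Pedestrian-Induced Bridge Oscillation, Valid for a Finite Crowd and for All Time

Claude

*Autonomous unpublished manuscript*

**Abstract**

The model of Eckhardt *et al.* for the sway of the Millennium Bridge couples one bridge mode to $N$ phase oscillators. Abdulrehem and Ott reduced it to four real equations for an infinite crowd with Lorentzian frequencies, equal forces and sensitivities, and specially distributed initial phases. For a lightly damped bridge we remove all of these restrictions and reduce the model to a single equation for the sway amplitude. We prove that, with probability at least $1-e^{-\sqrt N}$, the finite noiseless system follows this equation to a stable wobbling state and stays near that state forever. If $\varepsilon$ is the damping ratio, the error is $O\big([\varepsilon^{1/2}+(N\varepsilon)^{-1/2}]\ln^2(1/\varepsilon)\big)$, uniformly for $0\le t<\infty$. The same single equation describes a crowd that arrives in groups.

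**A footbridge can sway strongly when some of the people on it fall into step with its motion. Low dimensional theories of this effect replace the crowd by a continuum. A real crowd is finite, and the small fluctuations caused by people who remain out of step might, given enough time, destroy the predicted state. We show that in the standard phase oscillator model a lightly damped bridge prevents this. One differential equation gives the amplitude at all times, even when the walkers differ in pace, force and sensitivity.**

## I. INTRODUCTION

The lateral motion of London's Millennium Bridge in June 2000 [1] is a standard example of collective behavior among dissimilar oscillators. Phase oscillator models for it were introduced in Refs. [2, 3], where formal averaging gave a critical crowd size. Abdulrehem and Ott [4] applied the Ott–Antonsen ansatz [5] to the model of Ref. [3] and obtained an exact four dimensional system for $N=\infty$. Later work on continuum models of this type treated attraction to the Ott–Antonsen manifold [6, 7], nonlinear stability of partial locking [7], and bistability caused by detuning [8].

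Much less is known for finite $N$. The usual mean field estimate [9] grows exponentially in time and is useful up to times of order $\ln N$. Longer times have been reached for oscillators subject to noise [10]. Results valid for all time concern regimes in which the population locks as a whole [11]. We know of no such result for a finite noiseless population in which positive fractions of the oscillators lock and drift. The lack of rigorous results in that regime is pointed out in Ref. [7].

There are two obstacles. The drifting oscillators cannot be assumed to remain randomly phased. Moreover, an oscillator that is able to lock can linger at its unstable phase, and the continuum has a whole family of steady states in which this happens [12].

Our goal is to obtain a reduction for finite $N$ and all time when the damping is light. We show that the drifting walkers do almost no net work on the bridge, whatever their phases, and that walkers who have locked cannot escape. Walkers at the edge of the locking range are left uncontrolled, but they do too little work to matter. A probabilistic bound on lingering is then needed only during the initial transient.

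Unlike the reduction of Ref. [4], ours is asymptotic in the damping. We do not evaluate its constants, and we do not treat growth from an exactly motionless deck. Our results concern the model; whether synchronization initiated the actual event is disputed [13].

We use several known tools: the Möbius form of sinusoidally forced phase equations [14], the time reversal description of locking boundaries for the Josephson equation [15], Ince's recurrence argument [16], Birkhoff's contraction estimate [17], and bracketing of empirical averages [18].

Section II states and proves the reduction. Section III treats onset and saturation and compares our equation with that of Ref. [4]. Section IV allows the number of walkers to change.

## II. REDUCED MODEL

### a. The finite crowd model

Let $M$ and $\Omega$ be the modal mass and frequency, and let $F_0$ and $\beta_0$ be upper bounds on the walkers' forces and sensitivities. We measure force, sensitivity, time and displacement in units of $F_0$, $\beta_0$, $1/\Omega$ and $1/(\beta_0\Omega)$. The model of Ref. [3] is then

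$$\ddot y+2\varepsilon\dot y+y=2\varepsilon\kappa X,\qquad X=\frac1N\sum_{i=1}^N F_i\cos\theta_i,\tag{1}$$

$$\dot\theta_i=\omega_i-\beta_i\,\ddot y\cos\theta_i .\tag{2}$$

Here $\varepsilon<1/2$ is the damping ratio, and $\kappa=NF_0\beta_0/(2M\Omega\varepsilon)$. Holding $\kappa$ fixed keeps the crowd at a fixed multiple of its critical size (Sec. III). We make one assumption on the crowd.

**(A)** The quadruples $(\omega_i,F_i,\beta_i,\theta_i(0))$ are independent with a common law, and $F_i,\beta_i\in[0,1]$. Given the other three entries, $\omega_i$ has a density bounded by $K/(1+\omega^2)$.

This includes Gaussian and Lorentzian frequencies and correlations among the walker parameters. It also includes a crowd that starts exactly in step.

Write $y=a\cos\psi$ and $\dot y=-a\sin\psi$, with $a(0)=a_0>0$ and $\psi(0)$ given. Then

$$\dot a=\varepsilon(-a+a\cos2\psi-2\kappa X\sin\psi),\qquad \dot\psi=1-\varepsilon(\sin2\psi+2\kappa Xa^{-1}\cos\psi).\tag{3}$$

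Put $A=(y-i\dot y)e^{-it}$. Since $|X|\le1$, variation of constants in (1) gives a constant $B$ such that, for all $t$,

$$|A|=a\le B-1,\qquad |\dot A|\le C\varepsilon,\qquad \ddot y=-a\cos\psi+O(\varepsilon).\tag{4}$$

Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on $\kappa$, $a_0$ and the law in (A), but not on $N$, $\varepsilon$, $\omega$ or $t$.

### b. One walker on a steadily swaying deck

Freezing the amplitude in (2) leads to

$$\dot\theta=\omega+b\cos t\cos\theta,\qquad 0\le b\le B,\tag{5}$$

with $b=\beta a$. For the solution with $\theta(0)=x$, define

$$T(x)=\theta(\pi)-\pi,\qquad f(x)=-\frac2\pi\int_0^\pi\sin t\,\cos\theta(t)\,dt .$$

Equation (5) is unchanged when $\pi$ is added to both $t$ and $\theta$. Hence $T$ advances $\theta-t$ through successive half periods, and $f$ is the half period mean of the driving term in (3).

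The variational equations of (5) show that $f$ is bounded and Lipschitz in $(x,\omega,b)$, and that

$$c\le\partial_xT\le C,\qquad c\le\partial_\omega T\le C,\qquad |\partial_bT|\le\partial_\omega T.\tag{6}$$

The variable $z=e^{i\theta}$ obeys $\dot z=i\omega z+\tfrac i2 b\cos t\,(1+z^2)$. The flow therefore consists of Möbius automorphisms of the unit disk, and inside the disk

$$\Big|\frac d{dt}\ln(1-|z|^2)\Big|\le b.\tag{7}$$

Finally, $\pi-\theta(\pi-t)$ also solves (5), so

$$T(-T(x))=-x,\qquad f(-T(x))=-f(x).\tag{8}$$

For each integer $k$, let $\nu_k(x,b)$ be the unique $\omega$ for which $T(x)=x+2\pi k$. By (6) and (8), $\nu_k$ is even and $2\pi$-periodic in $x$, and 1-Lipschitz in $b$. Its range $I_k(b)$ is the $k$th *locking interval*. These intervals are disjoint, and $I_k(b)$ lies within distance $b$ of $2k+1$.

**Lemma 1.** *For $b>0$, the function $\nu_k(\cdot,b)$ is strictly monotone on $[0,\pi]$. The closed half circle $S_k$ on which it increases does not depend on $b$.*

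*Proof.* We first show, by Ince's argument [16], that $T$ is not the identity of the circle. Write $z=u_1/u_2$, where

$$2\dot u_1=i\omega u_1+ib\cos t\,u_2,\qquad 2\dot u_2=-i\omega u_2-ib\cos t\,u_1 .$$

If $T$ were the identity, every solution would satisfy $(u_1,u_2)(t+\pi)=e^{i\pi\rho}(u_1,-u_2)(t)$, with a common $\rho=\pm\frac12$. Then $u_1$ and $u_2$ would be the even and odd index parts of a series $\sum c_je^{i(j+\rho)t}$, with

$$b(c_{j-1}+c_{j+1})=[4(-1)^j(j+\rho)-2\omega]\,c_j .$$

For two such sequences, $c_j\tilde c_{j+1}-c_{j+1}\tilde c_j$ is constant and tends to zero. All solutions would thus be proportional, which is impossible.

So $T$ has at most two fixed points on the circle. Since $\nu_k$ is even, it is injective on $(0,\pi)$, and hence strictly monotone on $[0,\pi]$. The continuous function $\nu_k(\pi,b)-\nu_k(0,b)$ never vanishes for $b>0$, so its sign is constant. ∎

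For $\omega\in I_k(b)$ and $b>0$, let $\xi(\omega,b)$ be the fixed point of $T$ in $S_k$. For $\omega$ in the interior of the interval, $\xi$ attracts and $-\xi$ repels. Define

$$p(\omega,b)=f(\xi)\ \text{ on the locking intervals},\qquad p(\omega,b)=0\ \text{ elsewhere},$$

and put $p(\omega,0)=0$. By (8), $f(-\xi)=-p$. At the ends of $I_k(b)$ the two fixed points coincide, so **$p$ tends to zero at the edges of each locking interval**.

The *depth* $D(\omega,b)$ is the distance from $\omega$ to the complement of the locking intervals. It is 1-Lipschitz in $b$.

### c. Reduction to one equation

Our reduced model is

$$\frac{d\bar a}{d\tau}=V(\bar a):=-\bar a+\kappa P(\bar a),\qquad P(a)=\mathbb E\,[F\,p(\omega,\beta a)],\qquad \bar a(0)=a_0,\tag{9}$$

where $\tau=\varepsilon t$.

The function $P$ is bounded and Lipschitz, with $P(0)=0$. To see this, note that the symmetric difference of $I_k(b)$ and $I_k(b')$ has length at most $2|b-b'|$. On their intersection, $\int|\xi(\omega,b)-\xi(\omega,b')|\,d\omega$ is at most the area between the two graphs of $\nu_k$ over $S_k$, which is at most $\pi|b-b'|$. By (A), we may sum over $k$ with weights $C/(1+k^2)$.

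Set

$$L=\ln(1/\varepsilon),\qquad \delta=L^2\left[\varepsilon^{1/2}+(N\varepsilon)^{-1/2}\right].$$

**Theorem.** *Assume (A), and fix $\kappa>0$ and $a_0>0$. Suppose that $\bar a(\tau)\to a_*>0$, and that $P$ is differentiable at $a_*$ with $\kappa P'(a_*)<1$. There are constants $C,\delta_0>0$ such that, whenever $\delta\le\delta_0$, the solution of (1), (2) satisfies*

$$\sup_{0\le t<\infty}|a(t)-\bar a(\varepsilon t)|\le C\delta\tag{10}$$

*with probability at least $1-e^{-\sqrt N}$.*

Apart from logarithms, small $\delta$ means that the damping is light and that many walkers have frequencies within the width of the bridge resonance. In Sec. III we show that the stability hypothesis holds for almost every $\kappa$ above onset.

For the proof, put $n=\lceil\varepsilon^{-1/2}\rceil$ and $a_{\min}=\frac12\inf\bar a>0$. Since $\bar a$ converges exponentially, we can fix $C_0$ so that $|\bar a(\tau)-a_*|\le\varepsilon^{1/2}$ for $\tau\ge C_0L/2$. Put $t_*=C_0L/\varepsilon$. Taking $\delta_0$ small makes $\varepsilon$ small and $n\delta\ge L^2$ large.

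### d. The work done in $n$ half periods

Call $x_0,\dots,x_n$ a *pseudo-orbit* if $|x_{j+1}-T(x_j)|\le\sigma$ for all $j$, where $\sigma$ is a fixed multiple of $1/n$. Write $\langle f\rangle=n^{-1}\sum_{j<n}f(x_j)$.

**Lemma 2.** *There is a measurable function $0\le e(\omega,b)\le C$ with*

$$\sup_{0\le b\le B}\int\frac{e(\omega,b)}{1+\omega^2}\,d\omega\le \frac{C\ln^2 n}{n},\tag{11}$$

*such that every pseudo-orbit satisfies $|\langle f\rangle|\le|p|+e$. If $b>0$, $\omega\in I_k(b)$ and $x_0\in S_k$, then also $|\langle f\rangle-p|\le e$.*

*Proof.* It suffices to bound $\int e\,d\omega$ uniformly over each locking interval and over each gap between consecutive intervals.

*Drifting walkers.* In a gap, $T$ has a unique fixed point $z_0$ inside the disk. In the coordinate $w=(z-z_0)/(1-\bar z_0z)$ it is a rotation through an angle $\alpha\in(0,2\pi)$. Put $\mu=1-|z_0|^2$. We claim that

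$$\frac{d\alpha}{d\omega}\ge\frac c\mu,\qquad \mu\ge c\,|1-e^{i\alpha}|.\tag{12}$$

For the first inequality, let $u(x)=\arg w$. Differentiate $u(T(x))=u(x)+\alpha$ with respect to $\omega$, and average against the invariant measure $du/2\pi$. The terms containing $\partial_\omega u$ cancel, and (6) gives

$$\frac{d\alpha}{d\omega}\ge\frac c{2\pi}\int_0^{2\pi}u'(x)^2\,dx=c\,\frac{1+|z_0|^2}{\mu}.$$

For the second, let $z_1$ be the image of the center of the disk under $T$. By (7),

$$c\le1-|z_1|^2=\frac{\mu^2}{\big|1-|z_0|^2e^{i\alpha}\big|^2}\le\frac{4\mu^2}{|1-e^{i\alpha}|^2}.$$

For $0\le t\le\pi$, the map $w\mapsto e^{i\theta(t)}$ is a disk automorphism. It sends $0$ to a point $z_0(t)$ with $c\mu\le1-|z_0(t)|^2\le C\mu$. For $l\ge1$, its $l$th Taylor coefficient has modulus $(1-|z_0(t)|^2)|z_0(t)|^{l-1}$. Therefore

$$f=\operatorname{Re}\sum_{l\ge0}f_lw^l,\qquad |f_l|\le C\mu e^{-c\mu l}\quad(l\ge1).$$

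By (8), reflection conjugates $T$ to $T^{-1}$, so $z_0$ is real. The measure $du$ is thus invariant under $x\mapsto-T(x)$, and (8) gives $\operatorname{Re}f_0=0$.

A pseudo-orbit has $|w_{j+1}-e^{i\alpha}w_j|\le C/(n\mu)$. Summing $w_{j+1}^l-e^{il\alpha}w_j^l$ over $j$ gives

$$\Big|\frac1n\sum_{j<n}w_j^l\Big|\le \frac{Cl}{\mu}H(l\alpha),\qquad H(s)=\min\Big\{1,\frac1{n|1-e^{is}|}\Big\}.$$

We may therefore take

$$e=C\sum_{l\ge1}\mu e^{-c\mu l}\min\{1,\ l\mu^{-1}H(l\alpha)\}.$$

Integrate using $d\omega\le C\mu\,d\alpha$, and now represent $\alpha$ in $(-\pi,\pi]$. Since $\mu^2e^{-c\mu l}\le C/l^2$, the terms with $l>n$ contribute at most $C/n$. For $l\le n$, (12) gives $\mu le^{-c\mu l}\le Ce^{-c'l|\alpha|}$. The $l$th term thus contributes at most

$$C\int e^{-c'l|\alpha|}H(l\alpha)\,d\alpha\le\frac{C\ln n}{nl}.$$

The total is at most $Cn^{-1}\ln^2n$.

*Walkers in $I_k(b)$.* Subtract $2\pi k$ from $T$ and $2\pi kj$ from $x_j$, and put $v(x)=\omega-\nu_k(x,b)$. By (6), $T(x)-x$ has the sign of $v(x)$ and size at least $c|v(x)|$. Let $r_0=2\sigma/c$. Where $D\le r_0$ we take $e=C$, which contributes $O(1/n)$.

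If $D>r_0$, the set $\{|v|\le r_0\}$ consists of two arcs, around $\xi$ and $-\xi$. Off these arcs, a pseudo-orbit moves toward $\xi$ by at least $c|v|/2$ per step. It can neither leave the arc around $\xi$ nor jump over it, because $T$ is increasing and moves the ends of that arc inward by at least $2\sigma$. For the same reason it cannot leave $S_k$. The steps taken from outside the two arcs therefore have total length at most $2\pi$. Consequently, for each $r\ge r_0$, at most $C/r$ of the points have $|v(x_j)|>r$.

Let $\lambda(r,\omega)$ be the length of $\{x:|v(x)|\le r\}$. Each point of this set is within $\lambda(r,\omega)$ of the fixed point in its own half circle. The mean distance of the $x_j$ from those fixed points is thus at most

$$\lambda(r_0,\omega)+C\sum_r\frac{\lambda(2r,\omega)}{nr},\tag{13}$$

where $r=r_0,2r_0,4r_0,\dots$ runs up to the length of $I_k(b)$. By Fubini's theorem, $\int\lambda(r,\omega)\,d\omega\le4\pi r$. Hence (13) has integral $O(n^{-1}\ln n)$. Since $f$ is Lipschitz and $f(\pm\xi)=\pm p$, we may take $e$ to be a constant times the minimum of 1 and (13). ∎

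### e. Walkers who fail to lock

A *turning time* is a time at which $\psi\in\pi\mathbb Z$. At such times put $x_i=\theta_i-\psi$. While $a\ge a_{\min}/2$, (3) shows that turning times are spaced by $\pi+O(\varepsilon)$.

Regard the actual bridge motion as a given forcing in (2). It carries $x_i$ from one turning time to the next by a Möbius map with bounded derivative. By (4), this map differs from $T$, evaluated at $(\omega_i,\beta_ia)$, by $O(\varepsilon(1+|\omega_i|))$. This is $O(1/n)$ when $|\omega_i|\le n$.

Let $\Theta_i(t,\omega)$ be the real valued solution of (2) with the same forcing and initial phase, but with $\omega$ in place of $\omega_i$. It increases with $\omega$. Call walker $i$ *sensitive at time $t$* if $|\omega_i|\le n$ and

$$\Theta_i(t,\omega_i+\varepsilon^2)-\Theta_i(t,\omega_i-\varepsilon^2)\ge\pi .$$

**Lemma 3.** *Let $s\ge4n$ be a turning time, with $a\ge a_{\min}$ on $[0,s]$. Suppose that $|\omega_i|\le n$ and that $\omega_i$ lies in $I_k(\beta_ia(s))$ at depth at least $\delta$.*

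*(i) If $x_i(s)\in S_k$, then $x_i\in S_k$ at the next turning time.*

*(ii) If $x_i(s)\notin S_k$, then walker $i$ is sensitive at time $s$.*

*Proof.* During the preceding $n$ half periods and the following one, $a$ changes by $O(1/n)$, which is much smaller than $\delta$. After subtraction of $2\pi k$, each of the corresponding maps therefore moves both ends of $S_k$ inward by at least $c\delta$. This proves (i).

For (ii), let $U=(u,u+\pi)$ be the lift of the complementary half circle that contains $x_i(s)$. Each inverse map sends $U$ into itself, with a margin of at least $c\delta$ at both ends. In the coordinate $\zeta=\ln\tan[(x-u)/2]$, its image has length at most $2\ln(C/\delta)$.

Birkhoff's estimate [17] says that a fractional linear map of $(0,\infty)$ into a subinterval of logarithmic length $d$ contracts logarithmic distances by the factor $\tanh(d/4)$. Here that factor is at most $1-c\delta$. Since $d\zeta/dx\ge1$, the preimage of $U$ under the last $n-1$ maps is an interval of length at most

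$$CL(1-c\delta)^{n-2}\le CLe^{-cL^2}=o(\varepsilon^2).$$

After the first of the $n$ steps, the walker is in this interval. At that time the solutions with frequencies $\omega_i\pm\varepsilon^2$ lie at least $c\varepsilon^2$ above and below it, so they are on opposite sides of the interval. By comparison, they are on opposite sides of $U$ at time $s$. ∎

The bridge motion depends on all the walkers, so their sensitivities are not independent. We handle this by treating all possible bridge motions at once.

**Lemma 4.** *With probability at least $1-e^{-N\delta/2}$, at most $CN\delta$ walkers are sensitive at each time $t\le t_*$.*

*Proof.* Put $\eta=\varepsilon\delta/L^2$, so that $\varepsilon^2\le\eta\le\varepsilon$. At times spaced by $\eta/\varepsilon$, round $A$ to the lattice $\eta(\mathbb Z+i\mathbb Z)$, and interpolate linearly. By (4), the resulting function $\tilde A$ is $C\varepsilon$-Lipschitz and within $C\eta$ of $A$ on $[0,t_*+1]$. Successive rounded values differ by a bounded number of lattice steps. Hence $\tilde A$ belongs to a deterministic family with at most $\exp(CL/\eta)$ members.

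Put $W=-\operatorname{Im}(\tilde Ae^{it})$, so that $|\dot y-W|\le C\eta$ and $|\dot W|\le C$. Define $\tilde\Theta_i$ like $\Theta_i$, with $\dot W$ in place of $\ddot y$.

To compare the two, let $\Phi_q$ be the flow of $d\theta/dq=\cos\theta$, and put

$$q(t)=\beta_i\int_0^t(\ddot y-\dot W)\,dt'=O(\eta),\qquad \chi=\Phi_{q(t)}(\Theta_i).$$

The identity $\Phi_q'(\theta)\cos\theta=\cos\Phi_q(\theta)$ gives

$$\dot\chi=\omega\,\Phi_q'(\Theta_i)-\beta_i\dot W\cos\chi .$$

Here $\Phi_q'=1+O(\eta)$ and $\chi=\Theta_i+O(\eta)$. By comparison,

$$\tilde\Theta_i(t,\omega-C\eta|\omega|)-C\eta\le\Theta_i(t,\omega)\le\tilde\Theta_i(t,\omega+C\eta|\omega|)+C\eta .$$

With $h_i=C\eta(1+|\omega_i|)$, a sensitive walker therefore has

$$Z_i(t):=\tilde\Theta_i(t,\omega_i+h_i)-\tilde\Theta_i(t,\omega_i-h_i)\ge3 .$$

Since $\dot Z_i\ge-CZ_i$, it has $Z_i\ge c$ at the next integer time.

Now fix a member $\tilde A$ of the family and an integer time $t\le t_*+1$. The events $\{|\omega_i|\le n,\ Z_i(t)\ge c\}$ are independent. Given $(F_i,\beta_i,\theta_i(0))$, the function $\tilde\Theta_i(t,\omega)$ is increasing in $\omega$ and equals $\theta_i(0)+\omega t+O(t)$. Hence, for every integer $j$ and $0<h\le1$,

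$$\int_j^{j+1}\big[\tilde\Theta_i(t,\omega+h)-\tilde\Theta_i(t,\omega-h)\big]\,d\omega\le Cht_* .$$

By (A) and Markov's inequality, each event has probability at most

$$C\eta t_*\sum_{|j|\le n+1}\frac{2+|j|}{1+j^2}\le C\eta t_*L\le C\delta .$$

By Chernoff's bound, for a large constant $C'$, the probability that more than $C'N\delta$ of the events occur is at most $e^{-N\delta}$.

The logarithm of the number of pairs $(\tilde A,t)$ is at most $CL^3/(\varepsilon\delta)$, whereas $N\delta\ge L^4/(\varepsilon\delta)$. A union bound completes the proof. ∎

### f. Proof of the theorem

Let $\Lambda\ge1$ be a constant, to be chosen at the end. The constants $C$ below do not depend on $\Lambda$, although $\delta_0$ does.

*Step 1: sample averages.* Uniformly for $a_{\min}/2\le a\le B$,

$$\mathbb E\big[\,|p(\omega,\beta a)|\,\mathbf 1_{\{D(\omega,\beta a)\le r\}}\big]=o(r)\qquad(r\to0).\tag{14}$$

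Indeed, fix $k$ and $\beta>0$. The relevant frequencies in $I_k$ occupy a length of at most $2r$. On them $p\to0$ uniformly in $a$, because $p$ is continuous for $b>0$ and vanishes at the edges. After division by $r$, the contribution is bounded by $C/(1+k^2)$, so dominated convergence gives (14).

Let $\tilde a$ range over the multiples of $1/n$ in $[a_{\min}/2,B]$. Consider the four bounded functions

$$Fp,\qquad e,\qquad |p|\,\mathbf 1_{\{D\le4\Lambda\delta\}},\qquad \mathbf 1_{\{|\omega|>n\}},$$

evaluated at $(\omega,\beta\tilde a)$. The first has mean $P(\tilde a)$. By (11), (14) and (A), the others have means at most $C\delta$ once $\delta_0$ is small.

By Hoeffding's inequality, all their sample averages are within $\delta$ of their means, except with probability $Cne^{-cN\delta^2}$. We also have

$$N\delta^2\ge L^4(N\varepsilon+\varepsilon^{-1})\ge2L^4\sqrt N .$$

Thus these sample estimates and the conclusion of Lemma 4 hold together with probability at least $1-e^{-\sqrt N}$. We work on this event. The rest of the proof is deterministic.

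*Step 2: one window.* Let $s_0$ be the first turning time after $4n$, and let $s_{m+1}$ be the $n$th turning time after $s_m$. Let $s_\dagger$ be the last $s_m$ not exceeding $t_*$. We argue by induction on $m$, with the hypothesis

$$a\ge a_{\min}\ \text{ on }[0,s_m],\qquad |a-a_*|\le\Lambda\delta\ \text{ on }[s_\dagger,s_m]\ \text{ if }s_m>t_* .\tag{15}$$

It holds for $m=0$ by (4).

Let $\tilde a$ be the grid value nearest to $a(s_m)$. On $[s_m,s_m+n\pi]$, Eq. (3) gives

$$a=\tilde a+O(1/n),\qquad \psi=\psi(s_m)+t-s_m+O(1/n).$$

Hence the numbers $\theta_i(s_m+j\pi)-\psi(s_m)-j\pi$ form a pseudo-orbit for the parameters $(\omega_i,\beta_i\tilde a)$. On each half period, the phase stays within $O(1/n)$ of the corresponding solution of (5). Both statements are uniform in $\omega_i$.

Put $h=\varepsilon n\pi$. Integrating (3), and using $s_{m+1}-s_m=n\pi(1+O(\varepsilon))$, we obtain

$$\frac{a(s_{m+1})-a(s_m)}{h}=-a(s_m)+\frac\kappa N\sum_iF_i\langle f\rangle_i+O(1/n).\tag{16}$$

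Call walker $i$ *stray* if $\beta_i>0$ and, for some $k$, we have $\omega_i\in I_k(\beta_i\tilde a)$ but $x_i(s_m)\notin S_k$. By Lemma 2 and Step 1, the right side of (16) differs from $V(a(s_m))$ by at most

$$C\delta+\frac{2\kappa}N\sum_{i\ \rm stray}|p(\omega_i,\beta_i\tilde a)|.\tag{17}$$

*Step 3: stray walkers.* By Step 1, those with $|\omega_i|>n$ or $D(\omega_i,\beta_i\tilde a)\le4\Lambda\delta$ contribute at most $C\delta$ to (17). Consider any other stray walker.

If $s_m\le t_*$, it is sensitive at time $s_m$ by Lemma 3(ii).

If $s_m>t_*$, then (15) shows that it has been in the same locking interval, at depth at least $\delta$, throughout $[s_\dagger,s_m]$. By Lemma 3(i), it was already outside $S_k$ at time $s_\dagger$. By Lemma 3(ii), it was sensitive at that time.

In either case Lemma 4 allows at most $CN\delta$ such walkers. Thus (17) is at most $C\delta$, however large $m$ is.

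*Step 4: comparison with (9).* Let $\hat a(\tau)$ be the piecewise linear function with $\hat a(jh)=a(s_j)$. We have shown that, up to $\tau=(m+1)h$,

$$|\hat a'-V(\hat a)|\le C\delta,\qquad |\hat a(0)-a_0|\le\delta .$$

We claim that $|\hat a-\bar a|\le C\delta$ on this interval. On a neighborhood of the segment joining $a_0$ to $a_*$, the field $V$ points toward $a_*$, and

$$c|a-a_*|\le|V(a)|\le C|a-a_*|.$$

For a large constant $C_1$, therefore, $\hat a$ cannot leave the set $|a-a_*|\le C_1\delta$. This proves the claim if $a_0=a_*$.

Otherwise, until $\hat a$ enters that set, $\rho=|\hat a-a_*|$ satisfies $\rho'\le-c\rho$. During this stage write $\hat a(\tau)=\bar a(\tau+\phi(\tau))$, extending $\bar a$ slightly backward in time. Then $|\phi(0)|\le C\delta$ and $|\phi'|\le C\delta/\rho$. Integration gives

$$|\phi(\tau)|\le C\delta/\rho(\tau)\le C.$$

Since $V$ is Lipschitz, $|\bar a'|$ changes by a bounded factor in a bounded time. Hence $|\hat a-\bar a|\le C\rho|\phi|\le C\delta$. After the entry time, both functions stay within $C\delta$ of $a_*$. This proves the claim.

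For $s_j\le t_*$ we have $|\varepsilon s_j-jh|\le C\varepsilon^{1/2}$. For later $j$, both $\varepsilon s_j$ and $jh$ exceed $C_0L/2$, where $\bar a$ is within $\varepsilon^{1/2}$ of $a_*$. Also, $a$ varies by $O(\varepsilon^{1/2})$ on each window and on $[0,s_0]$. Therefore

$$|a(t)-\bar a(\varepsilon t)|\le C_2\delta\qquad(0\le t\le s_{m+1}),$$

with $C_2$ independent of $m$ and $\Lambda$. Choose $\Lambda=C_2+1$, and then choose $\delta_0$ small. This gives (15) for $m+1$. Since $s_m\to\infty$, (10) follows. ∎

## III. ANALYSIS OF THE REDUCED MODEL

### a. Onset of the wobble

Expanding the solution of (5) in $b$ gives

$$T(x)=x+\pi(\omega-1)+b\int_0^\pi\cos t\,\cos(x+\omega t)\,dt+O(b^2).$$

For the two locking intervals near $\omega=\pm1$, it follows that

$$\nu_k=\pm1-\tfrac b2\cos x+O(b^2),\qquad S_k=[0,\pi],\qquad f=\pm\sin x+O(b).$$

Thus

$$p(\pm1+bv/2,\,b)\to\pm(1-v^2)_+^{1/2}\qquad(b\to0).\tag{18}$$

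All the other intervals have length $O(b^2)$.

Suppose that the conditional density $g(\omega|F,\beta)$ is continuous at $\omega=\pm1$, and put $\gamma_\pm=\mathbb E[F\beta\,g(\pm1|F,\beta)]$. Dominated convergence gives

$$P(a)=\frac\pi4(\gamma_+-\gamma_-)\,a+o(a),\qquad \mathbb E[F|p(\omega,\beta a)|]=\frac\pi4(\gamma_++\gamma_-)\,a+o(a).\tag{19}$$

When $\gamma_+>\gamma_-$, the rest state of (9) loses stability at

$$\kappa_c=\frac4{\pi(\gamma_+-\gamma_-)}.\tag{20}$$

This extends to unequal walkers the inverse dependence on the resonant frequency density found in Refs. [2–4]. A physical crowd has positive stepping frequencies, and then $\gamma_-=0$.

**Corollary 1.** *(i) For almost every $\kappa>\kappa_c$, the conclusion of the theorem holds for every $a_0>0$ that is not an unstable equilibrium of (9).*

*(ii) Suppose that $\gamma_-=0$, $\kappa<\kappa_c$ and $\bar a(\tau)\to0$. Then $\sup_{t\ge0}|a(t)-\bar a(\varepsilon t)|\to0$ in probability as $\delta\to0$.*

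*Proof.* (i) Since $V$ is positive near zero and negative for large $a$, the solution $\bar a$ tends to a positive root of $P(a)/a=1/\kappa$. The function $P(a)/a$ is locally Lipschitz. Its values at points where its derivative vanishes or fails to exist therefore form a null set. For all other values of $1/\kappa$, every positive root has $V'\ne0$. A root approached by a nonconstant solution then has $V'<0$.

(ii) By (19), for all sufficiently small $r<a_0$,

$$-a+\kappa\,\mathbb E[F|p(\omega,\beta a)|]\le-ca\qquad(0<a\le3r).$$

Fix such an $r$ and take $a_{\min}=r/4$. Steps 1–3 and Gronwall's inequality give an error $O(\delta)$ until $\bar a$ reaches $r/2$.

Add $F|p|$ to the functions in Step 1. By (16) and the first bound of Lemma 2, $a$ decreases across every window starting at a turning time with $r\le a\le2r$, whatever the phases. Since $a$ varies by only $O(\varepsilon^{1/2})$ in a window, it can never again reach $2r$. As $r$ is arbitrarily small, (ii) follows. ∎

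### b. Saturation and the four dimensional model

**Corollary 2.** *In the setting of the theorem, take $F=\beta=1$, Lorentzian frequencies, and independent uniform initial phases. Let $a_{\rm AO}(t)$ be the bridge amplitude in the four dimensional system of Ref. [4], started from the same bridge state with zero order parameter. Then $\sup_{t\ge0}|a(t)-a_{\rm AO}(t)|\le C\delta$ with probability at least $1-e^{-\sqrt N}$.*

*Proof.* Fix $\varepsilon$ and a bounded time interval. As $N\to\infty$, the usual Gronwall comparison with independent walkers driven by the continuum solution gives $a\to a_{\rm AO}$ in probability. Passing to this limit in (10) gives $|a_{\rm AO}(t)-\bar a(\varepsilon t)|\le CL^2\varepsilon^{1/2}$ for every $t$. Now apply (10) at the given $N$. ∎

Next consider a narrow frequency distribution, $\omega=1+\Delta u$, with the law of $(u,F,\beta)$ fixed and $\beta>0$. By (18), as $\Delta\to0$,

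$$P(\Delta s)\to P_0(s)=\mathbb E\left[F\left(1-\frac{4u^2}{\beta^2s^2}\right)_+^{1/2}\right].\tag{21}$$

For $F=\beta=1$ and standard Lorentzian $u$, we have $P_0(s)=(\sqrt{s^2+4}-2)/s$. The equilibrium condition then gives $\kappa_c=4\Delta$ and $a_*=\kappa\sqrt{1-\kappa_c/\kappa}$ to leading order, which is the saturation law of Ref. [4].

In Ref. [4], differences in force and sensitivity were not expected to change the qualitative behavior. They can do so when they are correlated with frequency. Take $\beta=1$, and let $u$ have a smooth, even, unimodal density $g_0$ of compact support. With $\Gamma(u)=\mathbb E[F|u]\,g_0(u)$, Eq. (21) becomes

$$\frac{P_0(s)}s=\frac12\int_{-1}^1\sqrt{1-v^2}\;\Gamma(sv/2)\,dv .$$

For constant $F$, this function does not increase with $s$.

Now let $F$ take the values $\frac12$ and $1$, with probabilities depending smoothly on $u$, chosen so that $\Gamma$ has a strict local minimum at $0$. Then $P_0(s)/s>\pi\Gamma(0)/4$ for small $s$. For small $\Delta$ there is consequently an $a_1$ with $P(a_1)/a_1>1/\kappa_c$.

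For almost every $\kappa$ slightly below $\kappa_c$, the solution of (9) starting at $a_1$ grows to a nondegenerate positive equilibrium, while small solutions decay. By the theorem and Corollary 1(ii), the finite crowd is then bistable, and each outcome persists for all time with high probability.

## IV. WALKERS ARRIVING IN GROUPS

In the tests reported in Ref. [1], the crowd was enlarged in stages. The formulation of Ref. [4] requires a further complex equation for each group. Equation (9) requires only a time dependent coefficient.

Fix $0=q_0<q_1<\dots<q_J=1$ and $0\le\tau_1<\dots<\tau_J$. Let the walkers with $q_{j-1}N<i\le q_jN$ enter at time $\tau_j/\varepsilon$, with (A) applying to their phases on entry. The sum in (1) now includes only the walkers who have entered. Let $q(\tau)$ be the largest $q_j$ with $\tau_j\le\tau$, or zero if there is none. The reduced model is

$$\frac{d\bar a}{d\tau}=-\bar a+\kappa\,q(\tau)P(\bar a),\qquad \bar a(0)=a_0 .\tag{22}$$

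**Corollary 3.** *The theorem holds with (22) in place of (9), with constants that also depend on the arrival schedule.*

*Proof.* Since $|P(a)|\le Ca$, the solution $\bar a$ stays positive, so $a_{\min}>0$ as before.

In Lemma 4, start $\Theta_i$, $\tilde\Theta_i$ and the integral of $\ddot y-\dot W$ at the walker's entry time. Independence and the probability bound are unchanged. Lemma 3 applies to every walker who has been present for a time $4n$. In Step 1, apply Hoeffding's inequality to each of the $J$ partial crowds.

Steps 2 and 3 then hold, with $\kappa q(\tau)$ multiplying $P$, except on windows that contain an entry time or begin within $4n$ after one. There are $O(J)$ such windows, and each changes $a$ by $O(\varepsilon^{1/2})$. Gronwall's inequality gives an error $O(\delta)$ up to $\tau=\tau_J+1$. Beyond that time (22) is autonomous, and Step 4 applies. ∎

We have thus reduced the $(N+2)$-dimensional pedestrian model with light damping to one equation for the amplitude, for any crowd satisfying (A). The error bound holds on the entire time axis, even though part of the crowd never locks. Growth from an exactly motionless deck, and the optimal size of the error, remain open.
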